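\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definit}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{\textsc{Remark}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hl}{\mathrm{H}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\arr}{\longrightarrow}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
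\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\car}{char}

\begin{document}

\title{Moduli of genus one curves with given $j$-invariant\\ and their stable irrationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moduli spaces of genus one curves with $n$ unordered points, of bielliptic curves of genus $n+1$ and of elliptic normal curves of degree $n$ are fibered over the $j$-line, with unirational fibers. We prove that their generic fibers are not stably rational when $n$ is divisible by the cube of an odd prime, and we give analogous results for closed fibers over number fields and finite fields. The obstruction is an explicit unramified class of degree three attached to the theta group. In characteristic zero and for $n$ odd and squarefree, we show instead that fibers and total spaces admit a decomposition of the diagonal.
\end{abstract}
\maketitle

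\section*{Introduction}

Fix an integer $n\geq 3$ and a field $k$ with $\car k\nmid 6n$. We write $X_n$ for any one of the following three varieties over $k$:
\begin{itemize}
\item the coarse moduli space $M_{1,n}/S_n$ of smooth genus one curves with $n$ distinct unordered points;
\item the coarse moduli space of bielliptic curves of genus $n+1$, that is, of double covers $D\arr C$ of smooth curves, where $D$ has genus $n+1$ and $C$ has genus one;
\item the Hilbert scheme of elliptic normal curves of degree $n$ in $\PP^{n-1}$.
\end{itemize}
Given $j\in k-\{0,1728\}$, we write $X_n(j)$ for the corresponding space in which the genus one curve has invariant $j$. The varieties $X_n(j)$ are unirational over $k$. Our subject is the rationality problem for $X_n$ relative to the $j$-line: are they stably rational over $k$?

The absolute form of this problem has been solved in small degree. Over $\C$, the moduli space of bielliptic curves is rational in genus $3$ and $4$ by Bardelli and Del Centina \cite{BDC99,BDC90}, and in genus $5$ by Casnati and Del Centina \cite{CDC96}.

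The work closest to ours is that of Antieau, Auel and Scavia \cite{AAS26}. They study the Hilbert scheme $X_n$ and its twisted forms over number fields by means of the fibers $X_n(j)$. They prove weak approximation for the total space and, when the Galois image is large, a local-global principle for the fibers \cite[Theorems 1.3 and 1.4]{AAS26}. In these respects the spaces behave like rational varieties in every degree.

We answer the relative question in the negative.

\begin{thmx}\label{main}
Let $p$ be an odd prime and $p^a$ be the largest power of $p$ dividing $n$, and assume $a\geq 3$. Let $E$ be an elliptic curve over $k$ with invariant $j\neq 0,1728$. Suppose that one of the following holds.
\begin{enumerate}
\item\label{generic} $k=k_0(j)$, with $j$ transcendental over the subfield $k_0$.
\item\label{number} $k$ is a number field and $p$ lies outside a finite set depending only on $k$ and $E$.
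\item\label{finite} $k=\F_q$ with $q\equiv 1 \bmod p^{2a}$, and the $p$-primary part of $E(k)$ is $(\Z/p)^2$.
\end{enumerate}
Then there is a finite extension $k'/k$, with $k'=k$ in case \eqref{finite}, such that
\[
\Hl^3_{\nr}\big(k'(X_n(j))/k',\Z/p^a\big)\big/\Hl^3(k',\Z/p^a)
\]
contains an element of order $p^{\lceil a/2\rceil-1}$. In particular $X_n(j)$ is not retract rational over $k$, and hence not stably rational over $k$.
\end{thmx}

For instance, the complex moduli space of bielliptic curves of genus $28$ is not stably birational, over the $j$-line, to a projective bundle. Some divisibility condition on $n$ is needed for an obstruction of this kind, as the next result shows.

\begin{thmx}\label{squarefree}
Assume that $\car k=0$ and that $n$ is odd and squarefree. Then the smooth projective models of $X_n$, and of $X_n(j)$ for all $j\in k-\{0,1728\}$, are universally $\CH_0$-trivial.
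\end{thmx}

Theorem \ref{main} concerns the fibers only. We do not decide whether the total spaces $X_n$ are stably rational over $\C$. We also leave undecided the contribution of the prime $2$ for even $n$, and that of the primes dividing $n$ exactly twice.

Here is the method. Each $X_n(j)$ is birational to a classifying variety for a group built from Mumford's theta group of $(E,\mathcal O_E(nO))$ and the involution $[-1]$ (see \ref{models}). Put $N=p^a$. A torsor under this group gives a class $x$ in the first cohomology of a quadratic twist of $E[N]$. The class $x$ is defined up to sign and is isotropic for the Weil pairing. Because of the sign, invariants linear in $x$ are not available at odd primes, and we use a quadratic one.

We first extend $k$ so that the Galois group acts on $E[N^2]$ through a suitable cyclic group. It then preserves a perfect \emph{symmetric} form $b$, and we can define
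\[
\theta=b(x,\beta x)\in \Hl^3(-,\Z/N),
\]
where $\beta$ is the Bockstein. Two estimates give the theorem. The isotropy of $x$ forces every residue of $\theta$ to be killed by $p^{\lfloor a/2\rfloor}$ (see \ref{residues}). The representation theory of the Heisenberg group forces $\theta$ to have order at least $p^{a-1}$ (see \ref{order}). The noncommutativity of the theta group is essential here, since tori split by a cyclic extension are retract rational \cite{EM75,Sal84}.

Higher unramified cohomology was introduced as an obstruction to rationality by Colliot-Th\'el\`ene and Ojanguren \cite{CTO89}. The technique of controlling generically trivial classes of degree three through codimension two cycles and Chern classes of representations comes from Saltman \cite{Sal95} and Peyre \cite{Pey08}; see also Blinstein and Merkurjev \cite{BM13} for tori over nonclosed fields.

Section \ref{sec:prelim} recalls the cohomological tools, and Section \ref{sec:theta} describes $X_n(j)$ in terms of theta groups. The invariant $\theta$ and its residues are the subject of Section \ref{sec:residues}, and its order is bounded in Section \ref{sec:order}. The two theorems are deduced in Section \ref{sec:proofs}.

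\subsection*{Notations}
For a field $F$ we denote by $F^s$ a separable closure and by $\Gamma_F$ the absolute Galois group. Cohomology is \'etale or Galois cohomology. If $b$ is an invariant bilinear pairing of coefficient modules, $b(\alpha,\alpha')$ is the cup product it induces. The space $\PP(W)$ parametrizes lines in $W$.

If $X$ is an integral variety over $k$ and $N$ is invertible in $k$, then $\Hl^i_\nr(k(X)/k,\Z/N)$ consists of the classes in $\Hl^i(k(X),\Z/N)$ whose residue vanishes at every discrete valuation of $k(X)$ trivial on $k$.

\section{Preliminaries}\label{sec:prelim}

The facts gathered here are standard. We prove two of them in the exact form needed later. Up to \ref{chern}, we fix an odd integer $N$ invertible in $k$ and assume that $k$ contains a primitive $N^2$-th root of unity. We choose one and use it to drop all Tate twists.

\begin{remark}\label{bockstein}
A locally constant sheaf $M$ of free $\Z/N^2$-modules has a Bockstein $\beta\colon \Hl^i(M/N)\arr \Hl^{i+1}(M/N)$, the connecting map of
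\[
0\arr M/N\xrightarrow{\ N\ } M\arr M/N\arr 0.
\]
It is a graded derivation for cup products induced by pairings defined modulo $N^2$. If $F$ is a field containing $k$, then $\beta$ vanishes on $\Hl^1(F,\Z/N)$ by Kummer theory.
\end{remark}

\begin{remark}\label{local}
Let $K\supseteq k$ be complete for a discrete valuation trivial on $k$, with uniformizer $t$ and residue field $\kappa$. Let $M$ be a finite $\Gamma_k$-module killed by $N$. Every class in $\Hl^i(K,M)$ can be written uniquely as $\alpha+(t)\cup\alpha'$, with $\alpha\in\Hl^i(\kappa,M)$ and $\alpha'\in\Hl^{i-1}(\kappa,M)$, and $\alpha'$ is its residue \cite[Part I, \S7]{GMS03}. Since $N$ is odd, $(t)\cup(t)=0$.

Under a finite extension $K'/K$, the residue is restricted to the new residue field and multiplied by the ramification index. So its order does not change if $[K':K]$ is prime to $N$.
\end{remark}

\begin{remark}\label{versal}
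Let $\G$ be a smooth affine group over $k$ with a generically free representation $W$. An invariant of $\G$-torsors over fields, with values in $\Hl^i(-,\Z/N)$, is determined by its value on the generic torsor over $k(W)^\G$ \cite[Part I, 5.4 and Theorem 12.3]{GMS03}.

If $X$ is retract rational over $k$, then all of $\Hl^i_\nr(k(X)/k,\Z/N)$ comes from $k$ \cite[Proposition 2.15]{Mer08}.
\end{remark}

\begin{lemma}\label{coniveau}
Assume $k$ perfect and let $Z$ be a smooth integral variety over $k$. If $\alpha\in \Hl^3(Z,\Z/N)$ vanishes at the generic point, then $\beta\alpha\in\Hl^4(Z,\Z/N)$ is the class of a cycle of codimension two.
\end{lemma}
\begin{proof}
The class $\alpha$ vanishes outside a reduced divisor $D$. Let $T$ be the singular locus of $D$. By the Gysin sequence, $\alpha_{|Z-T}$ is the pushforward of a class $\delta\in\Hl^1(D-T,\Z/N)$. By \ref{bockstein}, $\delta$ lifts to $\Z/N^2$ at the generic points of $D$. After enlarging $T$, still of codimension at least two in $Z$, it lifts on all of $D-T$.

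Thus $\alpha_{|Z-T}$ lifts to $\Z/N^2$, and $\beta\alpha$ comes from $\Hl^4_T(Z,\Z/N)$. By purity, this group is generated by the classes of the components of $T$ of codimension two.
\end{proof}

\begin{lemma}\label{chern}
Let $H$ be a finite \'etale group over $k$ acting freely on an open subset $U$ of a representation, and set $Z=U/H$. For a representation $\rho$ of $H$ over $k$, let $\nu(\rho)\in\CH^2(Z)$ be the class $c_1^2-2c_2$ of the associated vector bundle. Then $2\CH^2(Z)$ is contained in the subgroup generated by the $\nu(\rho)$.
\end{lemma}
\begin{proof}
The map $\nu=c_1^2-2c_2$ is additive on $K_0(Z)$. If $T\subseteq Z$ is integral of codimension two, then $c_1(\mathcal O_T)=0$ and $c_2(\mathcal O_T)=-[T]$ by \cite[\S15.3]{Ful98}, so that $\nu(\mathcal O_T)=2[T]$. Finally, $K_0(Z)=K_0^H(U)$ is generated by the representations of $H$, by homotopy invariance and localization in equivariant $K$-theory \cite{Tho87}.
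\end{proof}

\begin{remark}\label{torsion}
Let $k$ be any field of characteristic zero and $X$ be a unirational variety over $k$, with smooth projective model $\overline X$. The torsion order $\Tor(X)$ is the least positive integer which kills the degree zero part of $\CH_0(\overline X_F)$ for all fields $F\supseteq k$ (see \cite{CL17}). It is a stable birational invariant. It equals $1$ exactly when $\overline X$ is universally $\CH_0$-trivial, which is the case if $X$ is retract rational \cite{Mer08}.

Pulling back and pushing forward zero cycles gives
\[
\Tor(X)\mid d\cdot\Tor(Y)\qquad\text{and}\qquad \Tor(X)\mid [k':k]\cdot \Tor(X_{k'})
\]
for a dominant rational map $Y\dashrightarrow X$ of degree $d$ with $Y$ unirational, and for a finite extension $k'/k$.
\end{remark}

\section{The theta group and its classifying varieties.}\label{sec:theta}

Throughout this section $\car k\nmid 6n$, and $E$ is an elliptic curve over $k$ with origin $O$ and invariant $j\neq 0,1728$. We set $L=\mathcal O_E(nO)$.

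\begin{definit}\label{groups}
Let $\G$ be the group of pairs formed by an automorphism of the curve $E$, not necessarily fixing $O$, and a lift of it to $L$. It is a central extension
\[
1\arr\Gm\arr\G\arr A\arr 1,\qquad A=E[n]\rtimes\{\pm1\}.
\]
We denote by $\iota\in\G(k)$ the involution lifting $[-1]$ which acts on $L$ by pullback of rational functions. For $w\in\{1,2\}$ we set $\G_w=\G/\mu_w$, which is again an extension of $A$ by $\Gm$.
\end{definit}

The inverse image of $E[n]$ in $\G$ is the theta group of $L$. Its commutator pairing on $E[n]$ is perfect by \cite[\S1, Theorem 1]{Mum66}.

\begin{prop}\label{models}
The variety $X_n(j)$ is birational over $k$ to $\PP(W)/A$, where, in the order of the list in the Introduction,
\[
(W,w)=(\Hl^0(L),1),\qquad (\Hl^0(L^2),2),\qquad (\Hl^0(L)^{\oplus n},1).
\]
In each case $W$ is a generically free representation of $\G_w$ and $k(X_n(j))=k(W)^{\G_w}$.
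\end{prop}
\begin{proof}
Poma, Talpo and Tonini show that the stack of pairs $(C,Q)$, where $C$ is a genus one curve and $Q$ is an invertible sheaf of degree $n$, is a gerbe over $\mathcal M_{1,1}$, namely the classifying stack of the theta group \cite[Section 2.2]{PTT15}. The fiber of $\mathcal M_{1,1}$ over $j$ is $\mathrm B\{\pm1\}$. Hence the pairs of invariant $j$ form a gerbe over $k$, and the object $(E,L)$ identifies this gerbe with $\mathrm B\G$.

Each of our three moduli problems adds linear data to a pair $(C,Q)$. A set of $n$ distinct points is a section of $Q$ with reduced zero scheme. A smooth double cover of genus $n+1$ is a section of $Q^2$ with reduced zero scheme \cite[Section 4]{PTT15}. An elliptic normal curve in $\PP^{n-1}$ is a basis of $\Hl^0(Q)$. The three moduli stacks are therefore open in $[(W-0)/\G]$, and their coarse spaces are open in $\PP(W)/A$.

The center $\Gm$ acts on $W$ with weight $w$. As $L$ is very ample, the finite group $A$ acts faithfully, hence generically freely, on $\PP(W)$. This proves the last claim.
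\end{proof}

Now let $p$ be an odd prime dividing $n$, let $N=p^a$ be its largest power dividing $n$, and set $V=E[N]$. We denote by $G$ the inverse image of $V$ in $\G_w$. It is a normal subgroup of index $2(n/N)^2$, which is prime to $p$. Its commutator pairing $e\colon V\times V\arr\mu_N$ is perfect, because $V$ is the $p$-primary part of $E[n]$ and $p\nmid w$. We write $e^{1/2}$ for the unique square root of $e$ with values in $\mu_N$.

\begin{lemma}\label{heisenberg}
There is a Galois equivariant section $s\colon V(k^s)\arr G(k^s)$ such that
\[
s(v)s(v')=e(v,v')^{1/2}s(v+v').
\]
In particular $H=\mu_N\cdot s(V)$ is a finite \'etale subgroup of $G$, defined over $k$ and of exponent $N$.
\end{lemma}
\begin{proof}
If $z$ lifts $v$, then $\iota z\iota z$ is central. So there are exactly two lifts $\pm z$ with $\iota z\iota=z^{-1}$. For these, $z^N$ is central and inverted by $\iota$, whence $z^N=\pm1$. Since $N$ is odd, exactly one of the two lifts has $N$-th power $1$. We call it $s(v)$. Uniqueness gives the Galois equivariance.

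For $z=s(v)s(v')$ we have $\iota z\iota=e(v,v')z^{-1}$ and $z^N=e(v,v')^{-N(N-1)/2}=1$. So $e(v,v')^{-1/2}z$ has the two properties which characterize $s(v+v')$.
\end{proof}

The next statement is a special case of a formula of Zarhin \cite{Zar74}.

\begin{lemma}\label{isotropic}
Let $F\supseteq k$ be a field and let $x\in\Hl^1(F,V)$ be the image of a $G$-torsor. Then $e(x,x)=0$ in $\Hl^2(F,\mu_N)$.
\end{lemma}
\begin{proof}
Represent the torsor by a cocycle $\gamma\longmapsto\lambda_\gamma s(x_\gamma)$, with $\lambda_\gamma\in (F^s)^*$. By \ref{heisenberg}, the cocycle condition gives
\[
e(x_\gamma,\gamma x_\delta)^{1/2}=\lambda_{\gamma\delta}\,\lambda_\gamma^{-1}\,\gamma(\lambda_\delta)^{-1}.
\]
So $e(x,x)$ vanishes in $\Hl^2(F,\Gm)$, which contains $\Hl^2(F,\mu_N)$.
\end{proof}

\section{An invariant of degree three and its residues.}\label{sec:residues}

We keep the notation of Section \ref{sec:theta} and denote by $\Lambda$ the $p$-adic Tate module of $E$, so that $V=\Lambda/N$.

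\begin{definit}\label{depth}
An element $g\in\SL(\Lambda)$ has \emph{depth} $r\geq1$ if $(g-1)/p^r$ is an automorphism of $\Lambda$.
\end{definit}

Since $p$ is odd, the binomial formula shows that $g^{p^i}$ then has depth $r+i$. Here and in Section \ref{sec:order} we make the following assumption.
\begin{itemize}
\item[$(*)$] The image of $\Gamma_k$ in $\GL(\Lambda/N^2)$ is generated by the reduction of an element $g\in\SL(\Lambda)$ of depth $r$.
\end{itemize}
By the Weil pairing, $k$ contains a primitive $N^2$-th root of unity. We fix one, as in Section \ref{sec:prelim}, and call $\zeta$ its $N$-th power. We also choose a perfect alternating form $\langle-,-\rangle$ on $\Lambda$ with $e(v,v')=\zeta^{\langle v,v'\rangle}$, and we set
\[
\xi=\frac{g-g^{-1}}{p^r},\qquad b(v,v')=\langle\xi v,v'\rangle .
\]
The endomorphism $\xi=g^{-1}(g+1)(g-1)/p^r$ is invertible, has trace zero and commutes with $g$. Therefore $\xi^2=-\det\xi$, and $b$ is a perfect symmetric form invariant under $g$. Both $b$ and $\langle-,-\rangle$ are Galois invariant modulo $N^2$.

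\begin{definit}\label{theta}
Let $P$ be a $\G_w$-torsor over a field $F\supseteq k$. Push it forward along $\G_w\arr A\arr V\rtimes\{\pm1\}$, where the second map is induced by the projection of $E[n]$ onto its $p$-primary part. The result is given by a character $\varepsilon\colon\Gamma_F\arr\{\pm1\}$ and a class $x\in\Hl^1(F,V\otimes\varepsilon)$, well defined up to sign. We set
\[
\theta(P)=b(x,\beta x)\in\Hl^3(F,\Z/N),
\]
where $\beta$ is the Bockstein of $(\Lambda/N^2)\otimes\varepsilon$.
\end{definit}

Twisting by $\varepsilon$ preserves $b$, and the formula is even in $x$. So $\theta$ is a well defined invariant of $\G_w$, and it vanishes on the trivial torsor. The goal of this section is the following bound.

\begin{theorem}\label{residues}
Let $K\supseteq k$ be complete for a discrete valuation trivial on $k$, and let $P$ be a $\G_w$-torsor over $K$. Then the residue of $\theta(P)$ is killed by $p^{\lfloor a/2\rfloor}$.
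\end{theorem}

Its proof rests on a computation over the residue field.

\begin{lemma}\label{key}
Let $\kappa\supseteq k$ be a field, $v\in\Hl^0(\kappa,V)$ and $y\in\Hl^1(\kappa,V)$. If $\langle v,y\rangle=0$ in $\Hl^1(\kappa,\Z/N)$, then $b(\beta v,y)\in\Hl^2(\kappa,\Z/N)$ is killed by $p^{\lfloor a/2\rfloor}$.
\end{lemma}
\begin{proof}
The image of $\Gamma_\kappa$ in $\GL(\Lambda/N^2)$ is generated by $g^{p^i}$ for some $i\geq0$. Set $m=\min\{N,p^{r+i}\}$. Since $g^{p^i}$ has depth $r+i$, the group $\Gamma_\kappa$ acts trivially on $\Lambda/m$, and $\Hl^0(\kappa,V)=(N/m)V$. Write $v=(N/m)u$ with $u\in\Lambda$. We will show that $b(\beta v,y)$ is killed by both $m$ and $N/m$. This suffices, because one of these numbers divides $p^{\lfloor a/2\rfloor}$.

The claim for $m$ follows from $mv=0$.

For the other claim, observe that the powers of $g=(\tr g+p^r\xi)/2$ lie in the ring $\Z_p\oplus\Z_p\xi$. Let $c+d\xi$ be a power of $g$ congruent to $1$ modulo $m$. Then $c\equiv1$ and $d\equiv0$ modulo $m$. The relation $c^2+d^2\det\xi=1$ improves this to $c\equiv1\bmod m^2$. Thus $\gamma\in\Gamma_\kappa$ acts on $\Lambda/m^2$ as $1+m\psi(\gamma)\xi$, for a homomorphism $\psi\colon\Gamma_\kappa\arr\Z/m$.

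The class $\beta v$ is represented by the cocycle $\gamma\longmapsto(\gamma u-u)/m$. Its reduction modulo $m$ is therefore $\psi\cup\xi u$. Denoting by $\overline y$ the reduction of $y$, we find
\[
b(\beta v,y)\bmod m\;=\;\psi\cup\langle\xi^2u,\overline y\rangle\;=\;-\det\xi\cdot\psi\cup\langle u,\overline y\rangle\quad\text{in }\Hl^2(\kappa,\Z/m).
\]
Here $\langle u,\overline y\rangle$ is a homomorphism $\Gamma_\kappa\arr\Z/m$. Its composition with the injection $N/m\colon\Z/m\arr\Z/N$ is $\langle v,y\rangle=0$, so it vanishes. Hence $b(\beta v,y)$ reduces to zero modulo $m$. Multiplication by $N/m$ on $\Z/N$ factors through $\Z/m$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{residues}]
The scheme $P/G$ is finite \'etale over $K$ of degree prime to $p$, so it has a point over an extension of degree prime to $p$. By \ref{local} we may pass to this extension and assume that $P$ is induced by a $G$-torsor. Then $\varepsilon$ is trivial, and $\langle x,x\rangle=0$ by \ref{isotropic}.

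Let $t$ be a uniformizer and $\kappa$ be the residue field. Write $x=y+(t)\cup v$, with $y\in\Hl^1(\kappa,V)$ and $v\in\Hl^0(\kappa,V)$. Since $\langle-,-\rangle$ is alternating,
\[
0=\langle x,x\rangle=\langle y,y\rangle+2\,(t)\cup\langle v,y\rangle,
\]
so that $\langle v,y\rangle=0$. By \ref{bockstein} we have $\beta x=\beta y-(t)\cup\beta v$, and therefore
\[
\theta(P)=b(y,\beta y)+(t)\cup\big(b(v,\beta y)+b(y,\beta v)\big).
\]
The symmetry of $b$ gives $b(y,\beta v)=-b(\beta v,y)$. Applying \ref{bockstein} to $b(v,y)\in\Hl^1(\kappa,\Z/N)$ gives
\[
0=\beta\big(b(v,y)\big)=b(\beta v,y)+b(v,\beta y).
\]
The residue of $\theta(P)$ is thus $-2\,b(\beta v,y)$, and we conclude by \ref{key}.
\end{proof}

\section{Heisenberg representations and the order of the invariant.}\label{sec:order}

Assumption $(*)$ remains in force. We now bound the order of $\theta$ from below.

\begin{theorem}\label{order}
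If $c$ is an integer such that the invariant $c\theta$ is zero, then $N\mid p^rc$.
\end{theorem}

We will compare $\beta\theta$ with the Chern classes of the representations of the group $H$ of \ref{heisenberg}, after restriction to one cyclic subgroup. Since $b$ is perfect and symmetric and $p$ is odd, we can fix $v\in\Lambda$ such that $b(v,v)$ is a unit. Then $v\notin p\Lambda$, and $s(v)$ has order $N$.

\begin{lemma}\label{weights}
Let $\rho$ be a representation of $H$ over $k$. For $i\in\Z/N$, let $n_i$ be the multiplicity of $\zeta^i$ as an eigenvalue of $s(v)$ on $\rho\otimes k^s$. Then
\[
p^r\sum_{i\in\Z/N}n_i\,i^2=0\quad\text{in }\Z/N.
\]
\end{lemma}
\begin{proof}
We may assume that the center $\mu_N$ acts through a single character. Let $\mu_m$ be its kernel and put $M=N/m$. By \ref{heisenberg}, the map $u\longmapsto\rho(s(Mu))$ is a representation of $\Lambda/m$ commuting with $\rho(H)$. Accordingly
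\[
\rho\otimes k^s=\bigoplus_{\chi\in\Hom(\Lambda,\Z/m)}\rho_\chi,
\]
where $s(Mu)$ acts on $\rho_\chi$ as $\zeta^{M\chi(u)}$. Since $\rho$ is defined over $k$ and $\zeta\in k$, the Galois group permutes the spaces $\rho_\chi$ according to its action on $\Lambda/m$. By $(*)$, the dimension of $\rho_\chi$ is constant along the orbits of $g$.

We have $s(v)^M=s(Mv)$. So the eigenvalues of $s(v)$ on $\rho_\chi$ are among the $M$ numbers $\zeta^i$ with $i\equiv\chi(v)\bmod m$. Conjugation by a suitable element of $H(k^s)$ multiplies $\rho(s(v))$ by a primitive $M$-th root of unity. Hence these $M$ eigenvalues all occur with the same multiplicity $d_\chi=\dim\rho_\chi/M$.

If the integer $i_0$ lifts $\chi(v)$, then
\[
\sum_{l=0}^{M-1}(i_0+ml)^2=Mi_0^2+N(M-1)i_0+N\,\frac{m(M-1)(2M-1)}{6}.
\]
The last two terms become divisible by $N$ after multiplication by $p$, even when $p=3$. It remains to see that $p^r\sum_\chi d_\chi\,\chi(v)^2=0$ in $\Z/m$. We check this on each orbit of $g$ separately.

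Let $\chi\neq0$ have order $o$, and write $\chi=(m/o)\chi_0$ with $\chi_0\colon\Lambda\arr\Z_p$ surjective. As $g^{p^i}$ has depth $r+i$, the orbit of $\chi$ has length $\ell=\max\{1,o/p^r\}$. The operator $T$ induced by $g$ on quadratic forms on $\Lambda$ is congruent to $1$ modulo $p$. So each factor of
\[
1+T+\dots+T^{\ell-1}=\prod_{1\leq p^i<\ell}\big(1+T^{p^i}+\dots+T^{(p-1)p^i}\big)
\]
is divisible by $p$, and the product is divisible by $\ell$. Applying it to $\chi_0^2$ and evaluating at $v$, we see that the sum over the orbit of $\chi$ is a multiple of $(m/o)^2\ell$. Since $o\mid p^r\ell$, this sum is killed by $p^r$ in $\Z/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
Passing to the perfect closure of $k$ preserves both $(*)$ and the vanishing of $c\theta$, so we may assume $k$ perfect. Choose a representation of $H$ with an open subset $U$ on which $H$ acts freely and whose complement has codimension at least three. Set $Z=U/H$.

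The torsor $U\arr Z$ defines a class $x\in\Hl^1(Z,V)$, and we put $\theta_Z=b(x,\beta x)\in\Hl^3(Z,\Z/N)$. At the generic point, $\theta_Z$ is the value of $\theta$ on the induced $\G_w$-torsor. So $c\theta_Z$ vanishes there, and by \ref{coniveau} the class $c\beta\theta_Z$ comes from $\CH^2(Z)$.

Let $C\simeq\Z/N$ be the group generated by $s(v)$ and consider the map $Z'=U_{k^s}/C\arr Z$. By the condition on the codimension, $\Hl^i(Z',\Z/N)=\Hl^i(C,\Z/N)$ for $i\leq4$. Let $\tau\in\Hl^1(C,\Z/N)$ be the homomorphism sending $s(v)$ to $1$, and set $h=\beta\tau$. Then $\beta h=0$, and $h^2$ generates $\Hl^4(Z',\Z/N)\simeq\Z/N$. On $Z'$ we have $x=\tau\cdot v$, and so
\[
(\beta\theta_Z)_{|Z'}=\beta\big(b(v,v)\,\tau\cup h\big)=b(v,v)\,h^2 .
\]
This class has order $N$.

On the other hand, the line bundle on $Z'$ attached to the character $s(v)\longmapsto\zeta^i$ has first Chern class $\pm ih$. For a representation $\rho$ of $H$ over $k$, the class $\nu(\rho)$ of \ref{chern} therefore restricts to $(\sum_in_ii^2)h^2$, which is killed by $p^r$ according to \ref{weights}. Since $N$ is odd, \ref{chern} shows that $p^r$ kills the whole image of $\CH^2(Z)$ in $\Hl^4(Z',\Z/N)$. Thus $p^rc\,b(v,v)h^2=0$, that is, $N\mid p^rc$.
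\end{proof}

\section{The moduli spaces and their torsion orders.}\label{sec:proofs}

We return to the setting of Section \ref{sec:theta} and no longer assume $(*)$. The two estimates combine into a criterion which involves only the Galois action on the torsion of $E$.

\begin{prop}\label{criterion}
Suppose that the image of $\Gamma_k$ in $\GL(\Lambda/N^2)$ contains the reduction of an element $g\in\SL(\Lambda)$ of depth $r$, and that $a>2r$. Let $k'$ be the subfield of $k(E[N^2])$ fixed by $g$. Then
\[
\Hl^3_\nr\big(k'(X_n(j))/k',\Z/N\big)\big/\Hl^3(k',\Z/N)
\]
contains an element of order $p^{\lceil a/2\rceil-r}$. In particular $X_n(j)$ is not retract rational over $k$.
\end{prop}
\begin{proof}
The field $k'$ satisfies $(*)$. By \ref{models}, the field $k'(X_n(j))$ carries the generic $\G_w$-torsor $P$ of the representation $W$. Applying \ref{residues} to the completions of this field, we see that $\alpha=p^{\lfloor a/2\rfloor}\theta(P)$ is unramified.

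Suppose that $c\theta(P)$ comes from $k'$. By \ref{versal} the invariant $c\theta$ is constant. It is then zero, because it vanishes on the trivial torsor, and \ref{order} gives $p^{a-r}\mid c$. So the order of $\alpha$ modulo constant classes is a multiple of $p^{\lceil a/2\rceil-r}$, and some multiple of $\alpha$ has exactly this order.

Since $\lceil a/2\rceil>r$, the variety $X_n(j)$ is not retract rational over $k'$ by \ref{versal}. Hence it is not retract rational over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In each case we check the hypothesis of \ref{criterion} with $r=1$. Fix a basis of $\Lambda$ and let $g_0$ be the diagonal matrix with entries $1+p$ and $(1+p)^{-1}$. It has depth one.

In case \eqref{generic}, the Galois group of $E[N^2]$ over $\overline{k_0}(j)$ surjects onto $\SL_2(\Z/N^2)/\{\pm1\}$. This is classical in characteristic zero and is due to Igusa \cite{Igu59} in general. So the image of $\Gamma_k$ contains the reduction of $g_0^2$, which also has depth one.

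In case \eqref{number} we use the results of Serre \cite[\S\S4.4--4.5]{Ser72}. If $E$ has no complex multiplication over $\overline k$, then $\Gamma_k\arr\GL(\Lambda)$ is surjective for all but finitely many $p$, and we take $g=g_0$. If $E$ has complex multiplication by an order $R$ of discriminant $D$, then for all but finitely many $p$ the module $\Lambda$ is free of rank one over $R\otimes\Z_p$ and the image of $\Gamma_k$ contains $(R\otimes\Z_p)^*$. For such a prime with $p\nmid D$, we take
\[
g=\frac{1+p\sqrt D}{1-p\sqrt D}.
\]
This element has norm one, and $(g-1)/p=2\sqrt D/(1-p\sqrt D)$ is a unit.

In case \eqref{finite}, let $\phi\in\GL(\Lambda)$ be the Frobenius. The cokernel of $\phi-1$ is the $p$-primary part of $E(k)$, so $(\phi-1)/p$ is an automorphism of $\Lambda$. We have $\det\phi=q$, and $q$ has a square root $\lambda\in1+N^2\Z_p$. Then $g=\phi/\lambda$ lies in $\SL(\Lambda)$, has depth one and agrees with $\phi$ modulo $N^2$. In particular $k'=k$.
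\end{proof}

\begin{remark}
If $k$ is a number field and $E$ has no complex multiplication over $\overline k$, the image of $\Gamma_k$ is open in $\GL(\Lambda)$ for every $p$ \cite{Ser72}. So \ref{criterion} applies to the odd primes excluded in Theorem \ref{main}\,\eqref{number} as well, once $a$ is large enough.
\end{remark}

We finish with the squarefree case, in which the theta group can be reduced to a torus.

\begin{lemma}\label{prime}
Assume that $\car k=0$, that $N=p$ and that $\Gamma_k$ acts on $V$ through a $p$-group. Then $\PP(W)/V$ is retract rational over $k$.
\end{lemma}
\begin{proof}
The hypothesis gives a primitive $p$-th root of unity $\zeta\in k$ and a nonzero point $v\in V(k)$, and it implies that the group $V/\langle v\rangle$ is constant. Let $S$ be the representation of $G$ induced from the first projection $\Gm\times\langle s(v)\rangle\arr\Gm$. It has dimension $p$, and it is generically free because $e$ is perfect. By the no-name lemma (see \cite[\S3]{CTS07}), $\PP(W)/V$ is stably birational to $\PP(S)/V$.

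Choose coordinates $f_i$ on $S$, indexed by $i\in\Z/p$, on which $s(v)$ acts by $\zeta^i$. The formulas $y_i=f_{i+1}/f_i$ define an isogeny from the torus $\Gm^p/\Gm$ to itself with kernel $\langle v\rangle$. They identify $\PP(S)/\langle v\rangle$ birationally with $\PP^{p-1}$.

Over $k^s$, a lift of a suitable generator of $V/\langle v\rangle$ acts by $f_i\longmapsto c_if_{i+1}$, hence by $y_i\longmapsto(c_{i+1}/c_i)y_{i+1}$. This projective transformation of $\PP^{p-1}$ is defined over $k$. It is therefore represented by a weighted cyclic permutation matrix $\sigma\in\GL_p(k)$, with $\sigma^p=d\in k^*$.

The space $k^p$ is free of rank one over the \'etale algebra $B=k[\sigma]\simeq k[T]/(T^p-d)$. Thus $\PP^{p-1}$ contains the torus $\mathrm R_{B/k}\Gm/\Gm$ as an open subset on which $\sigma$ acts by translation. The quotient is a torus split by the cyclic extension $k(d^{1/p})$. Such a torus is retract rational by \cite{EM75,Sal84}.
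\end{proof}

\begin{proof}[Proof of Theorem \ref{squarefree}]
We use the model $\PP(W)/A$ of \ref{models}. The variety $\PP(W)/\langle\iota\rangle$ is rational, because $\iota$ is diagonalizable over $k$. It covers $\PP(W)/A$ with degree $n^2$, so $\Tor(X_n(j))\mid n^2$ by \ref{torsion}.

Let $p$ be a prime dividing $n$. After an extension of $k$ of degree prime to $p$, the Galois group acts on $V=E[p]$ through a $p$-group. The map $\PP(W)/V\arr\PP(W)/A$ also has degree prime to $p$. By \ref{prime} and \ref{torsion}, $p$ does not divide $\Tor(X_n(j))$. Hence $\Tor(X_n(j))=1$.

Now let $Y$ be a smooth projective model of $X_n$ on which the $j$-invariant is a morphism $Y\arr\PP^1$. Its generic fiber is unirational over $k(j)$, so there is a section $\tau\colon\PP^1\arr Y$. Set $F=k(Y)$. The generic point $\eta\in Y(F)$ and the point $\tau(j)$ both lie in the fiber of $Y_F$ over $j\in\PP^1(F)$. This fiber is a base change of the generic fiber, which is universally $\CH_0$-trivial by the first part of the proof. Therefore
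\[
[\eta]=[\tau(j)]=[\tau(0)]\quad\text{in }\CH_0(Y_F).
\]
This is a decomposition of the diagonal of $Y$, so $Y$ is universally $\CH_0$-trivial.
\end{proof}

\begin{thebibliography}{GMS03}

\bibitem[AAS26]{AAS26}
Benjamin Antieau, Asher Auel, and Federico Scavia.
\newblock Splitting Brauer classes by genus one curves over number fields.
\newblock arXiv:2607.26915, 2026.

\bibitem[BDC90]{BDC90}
Fabio Bardelli and Andrea Del Centina.
\newblock The moduli space of genus four double covers of elliptic curves is rational.
\newblock {\em Pacific Journal of Mathematics}, 144, 1990.

\bibitem[BDC99]{BDC99}
Fabio Bardelli and Andrea Del Centina.
\newblock Bielliptic curves of genus three: canonical models and moduli space.
\newblock {\em Indagationes Mathematicae}, 10, 1999.

\bibitem[BM13]{BM13}
Sam Blinstein and Alexander Merkurjev.
\newblock Cohomological invariants of algebraic tori.
\newblock {\em Algebra and Number Theory}, 7:1643--1684, 2013.

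\bibitem[CDC96]{CDC96}
Gianfranco Casnati and Andrea Del Centina.
\newblock The rationality of the moduli spaces of bielliptic curves of genus five.
\newblock {\em Bulletin of the London Mathematical Society}, 28, 1996.

\bibitem[CL17]{CL17}
Andre Chatzistamatiou and Marc Levine.
\newblock Torsion orders of complete intersections.
\newblock {\em Algebra and Number Theory}, 11:1779--1835, 2017.

\bibitem[CTO89]{CTO89}
Jean-Louis Colliot-Th\'el\`ene and Manuel Ojanguren.
\newblock Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple d'Artin et Mumford.
\newblock {\em Inventiones Mathematicae}, 97:141--158, 1989.

\bibitem[CTS07]{CTS07}
Jean-Louis Colliot-Th\'el\`ene and Jean-Jacques Sansuc.
\newblock The rationality problem for fields of invariants under linear algebraic groups (with special regards to the Brauer group).
\newblock In {\em Algebraic Groups and Homogeneous Spaces}, pages 113--186. Narosa, 2007.

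\bibitem[EM75]{EM75}
Shizuo Endo and Takehiko Miyata.
\newblock On a classification of the function fields of algebraic tori.
\newblock {\em Nagoya Mathematical Journal}, 56:85--104, 1975.

\bibitem[Ful98]{Ful98}
William Fulton.
\newblock {\em Intersection Theory}.
\newblock Springer, second edition, 1998.

\bibitem[GMS03]{GMS03}
Skip Garibaldi, Alexander Merkurjev, and Jean-Pierre Serre.
\newblock {\em Cohomological Invariants in Galois Cohomology}.
\newblock University Lecture Series 28. American Mathematical Society, 2003.

\bibitem[Igu59]{Igu59}
Jun-ichi Igusa.
\newblock Fibre systems of Jacobian varieties. III.
\newblock {\em American Journal of Mathematics}, 81:453--476, 1959.

\bibitem[Mer08]{Mer08}
Alexander Merkurjev.
\newblock Unramified elements in cycle modules.
\newblock {\em Journal of the London Mathematical Society}, 78:51--64, 2008.

\bibitem[Mum66]{Mum66}
David Mumford.
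\newblock On the equations defining abelian varieties. I.
\newblock {\em Inventiones Mathematicae}, 1:287--354, 1966.

\bibitem[Pey08]{Pey08}
Emmanuel Peyre.
\newblock Unramified cohomology of degree 3 and Noether's problem.
\newblock {\em Inventiones Mathematicae}, 171:191--225, 2008.

\bibitem[PTT15]{PTT15}
Flavia Poma, Mattia Talpo, and Fabio Tonini.
\newblock Stacks of uniform cyclic covers of curves and their Picard groups.
\newblock {\em Algebraic Geometry}, 2, 2015.

\bibitem[Sal84]{Sal84}
David J. Saltman.
\newblock Retract rational fields and cyclic Galois extensions.
\newblock {\em Israel Journal of Mathematics}, 47:165--215, 1984.

\bibitem[Sal95]{Sal95}
David J. Saltman.
\newblock Brauer groups of invariant fields, geometrically negligible classes, an equivariant Chow group, and unramified $H^3$.
\newblock In {\em Proceedings of Symposia in Pure Mathematics} 58, Part 1. American Mathematical Society, 1995.

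\bibitem[Ser72]{Ser72}
Jean-Pierre Serre.
\newblock Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques.
\newblock {\em Inventiones Mathematicae}, 15:259--331, 1972.

\bibitem[Tho87]{Tho87}
Robert W. Thomason.
\newblock Algebraic $K$-theory of group scheme actions.
\newblock In {\em Algebraic Topology and Algebraic $K$-Theory}, Annals of Mathematics Studies 113, pages 539--563. Princeton University Press, 1987.

\bibitem[Zar74]{Zar74}
Yuri G. Zarhin.
\newblock Noncommutative cohomology and Mumford groups.
\newblock {\em Matematicheskie Zametki}, 15:415--419, 1974.

\end{thebibliography}

\end{document}
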